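\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\rightrightarrows}
\newcommand{\menge}[2]{\big\{#1\mid #2\big\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
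\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The variational sum of maximal monotone operators\\
whose semigroups almost commute\\ is maximal monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Sum theorems for maximal monotone operators usually require a constraint
qualification. For linear operators there is a classical substitute:
the semigroups commute.

We prove a nonlinear sum theorem of this kind in Hilbert space. If the
semigroups commute up to an error $O(h^{1+\eps})$ at times at most $h$, then the
domains have a dense intersection, the sum has exactly one maximal monotone
extension with the same domain closure, and this extension is the variational
sum. In particular, K\=omura's theorem holds for semigroups with
several parameters. Two counterexamples limit what can be said. An
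error $o(h)$ allows disjoint domains, and, in contrast to the linear case, the
closure of the sum can fail to be maximal monotone even when the semigroups commute
exactly.
\end{abstract}

\section{Introduction}

In what follows, $H$ is a real Hilbert space with inner product
$\scal{\cdot}{\cdot}$ and norm $\|\cdot\|$. An operator $A\colon H\To H$ has
\emph{graph} $\gra A=\menge{(x,a)}{a\in Ax}$ and \emph{domain}
$\dom A=\menge{x}{Ax\neq\varnothing}$. A pair $(z,w)$ is \emph{monotonically
related} to $\gra A$ if $\scal{z-x}{w-a}\ge0$ for all $(x,a)\in\gra A$. The
operator is \emph{monotone} if every pair in its graph has this property, and
\emph{maximal monotone} if, in addition, no other pair has it. In that case $A^0x$
denotes the element of least norm in $Ax$, and
$A_\lambda=\lambda^{-1}(\Id-(\Id+\lambda A)^{-1})$ is the \emph{Yosida
approximation} for $\lambda>0$; for $\lambda=0$ we let $A_\lambda=A$.

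Let $D\subseteq H$ be nonempty, closed and convex. For $x\in D$, the
\emph{tangent cone} $T_D(x)$ is the closure of $\RR_+(D-x)$, and the \emph{normal
cone} $N_D(x)$ is its polar. A \emph{semigroup} on $D$ is a family
$(S(t))_{t\ge0}$ of nonexpansive maps $D\to D$, not assumed to be linear, such
that $S(0)=\Id$, $S(s+t)=S(s)S(t)$, and each orbit $t\mapsto S(t)x$ is continuous.
A maximal monotone operator $A$ generates a semigroup $S_A$ on $\overline{\dom A}$
through the inclusion $0\in u'+Au$. We say that semigroups $S_1,\dots,S_n$ on $D$
\emph{almost commute} if there is $\eps\in\left]0,1\right]$ such that each bounded
set $M\subseteq D$ admits a constant $K$ with
\begin{equation}\label{e:ac}
\|S_i(s)S_j(t)x-S_j(t)S_i(s)x\|\le Kh^{1+\eps}
\qquad(x\in M,\ 0\le s,t\le h\le1)
\end{equation}
for all $i$ and $j$. Finally, $e_1,\dots,e_n$ are the unit vectors of $\RR^n$ and
$\one=e_1+\dots+e_n$.

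Rockafellar \cite{Rock70} showed that the sum of two maximal monotone operators
on a reflexive Banach space is maximal monotone if
$\dom A\cap\inte\dom B\neq\varnothing$. Yao \cite{Yao} and Borwein and Yao
\cite{BY} replaced reflexivity by conditions involving operators of type (FPV).
Yang \cite{Yang} has now shown that reflexivity cannot simply be dropped; see
also Bo\c{t} \cite{Bot}.

We are concerned with the other hypothesis, the constraint qualification.
It fails for most pairs of differential operators, and so one asks what can take
its place in Hilbert space. There are perturbation theorems that control one
operator by the other \cite{BCP,Brezis}. There is a theory for subdifferentials
\cite{KM,ABT}, in which $A+B$ is replaced by the \emph{variational sum} of
Attouch, Baillon and Th\'era, the graph limit of $A_\lambda+B_\mu$ as
$\lambda,\mu\to0$. In both cases one assumes that the domains of the operators, or of their
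potentials, meet. For linear operators there is a third route, which needs no
such assumption: if two contraction semigroups commute, then their generators have a
dense common domain and the closure of the sum is a generator
(Trotter \cite{Trotter}; see also Da Prato and Grisvard \cite{DPG}).

The linear proof produces common domain points by averaging an orbit, as in
G\aa rding's argument \cite{Garding}. Nonlinear maps do not commute with averages.
For one nonlinear semigroup, density of the domain of the generator is
K\=omura's theorem \cite{Komura}. That theorem cannot be applied to one semigroup
after another, because the invariant sets $\menge{x}{\|A^0x\|\le L}$ are in
general not convex. Commutator estimates like \eqref{e:ac} have been used by
K\"uhnemund and Wacker \cite{KW} for linear semigroups, and by Colombo and Corli
\cite{CC} in metric spaces, to prove convergence of Trotter products. For nonlinear
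semigroups, this convergence does not tell us that $\dom A\cap\dom B$ is nonempty,
or how the limit is related to $A+B$.

Our main result, Theorem~\ref{t:main}, answers both questions for arbitrary
maximal monotone operators with almost commuting semigroups. The common domain is
dense, the sum determines the generator of the limit semigroup, and this generator is
the variational sum. On the common domain it is given by a pointwise sum rule. We
know of no earlier proof that the common domain is nonempty, even for two
semigroups that commute exactly. We also show that the full linear theorem has no
nonlinear analogue: the closure of the sum need not be maximal monotone
(Theorem~\ref{t:closure}).

Section~\ref{s:aux} contains the standard facts that we use, together with three
lemmas. Section~\ref{s:main} proves Theorem~\ref{t:main} and derives some
consequences. The two counterexamples are in Section~\ref{s:counter}.

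\section{Auxiliary Results}\label{s:aux}

\begin{fact}\label{f:basic}
\emph{(See \cite[Chapter~II]{Brezis}.)}
Let $A\colon H\To H$ be maximal monotone.
\begin{enumerate}
\item The set $\overline{\dom A}$ is convex, each $Ax$ is closed and convex, and
$\gra A$ is sequentially closed in the norm $\times$ weak topology.
\item If $z\in\overline{\dom A}$ and $\scal{x-z}{A^0x-w}\ge0$ for all
$x\in\dom A$, then $w\in Az$.
\item For $\lambda>0$, the map $A_\lambda\colon H\to H$ is monotone and Lipschitz,
and $A_\lambda x\in A(x-\lambda A_\lambda x)$. If $B\colon H\to H$ is monotone and
Lipschitz, then $\Id+A+B$ has a single-valued inverse defined on $H$.
\end{enumerate}
\end{fact}

\begin{fact}[K\=omura, Crandall--Pazy]\label{f:gen}
\emph{(See \cite{Komura,CP} or \cite[Chapters~III and~IV]{Brezis}.)}
Let $D\subseteq H$ be nonempty, closed and convex. Every semigroup on $D$ is
$S_A$ for exactly one maximal monotone $A$ with $\overline{\dom A}=D$. For
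$x\in\dom A$,
\[
\|S_A(t)x-x\|\le t\|A^0x\|\quad\text{and}\quad
\lim_{t\downarrow0}\frac{x-S_A(t)x}{t}=A^0x .
\]
For $p\in D$ and $(z,a)\in\gra A$,
\begin{equation}\label{e:int}
\tfrac12\|S_A(t)p-z\|^2-\tfrac12\|p-z\|^2\le\int_0^t\scal{a}{z-S_A(r)p}\,dr .
\end{equation}
\end{fact}

The left side of \eqref{e:int} is at least $\scal{S_A(t)p-p}{p-z}$. Hence
\begin{equation}\label{e:vel}
\Big\langle \frac{p-S_A(t)p}{t},\,p-z\Big\rangle
\ge\frac1t\int_0^t\scal{a}{S_A(r)p-z}\,dr .
\end{equation}

\begin{lemma}\label{l:vel}
Let $A$ be maximal monotone, let $t_k\downarrow0$, and let
$p_k\in\overline{\dom A}$ converge to $x$. Suppose that
$w_k=(p_k-S_A(t_k)p_k)/t_k$ is bounded. Then $x\in\dom A$, and every weak cluster
point of $(w_k)$ lies in $Ax$. If $\limsup\|w_k\|\le\|A^0x\|$, then
$w_k\to A^0x$.

In particular, if $x\in\overline{\dom A}$ and $\|S_A(t)x-x\|\le Lt$ for all $t$,
then $x\in\dom A$ and $\|A^0x\|\le L$.
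\end{lemma}

\begin{proof}
We have $\sup_{r\le t_k}\|S_A(r)p_k-x\|\to0$. By \eqref{e:vel}, a weak cluster
point $w$ satisfies $\scal{w-a}{x-z}\ge0$ for all $(z,a)\in\gra A$, so $w\in Ax$.
If $\limsup\|w_k\|\le\|A^0x\|$, then $w$ must be $A^0x$. Thus $w_k\to A^0x$ weakly and
$\|w_k\|\to\|A^0x\|$, which gives norm convergence. For the last assertion take
$p_k=x$.
\end{proof}

For a continuous function $g$ from a cube $Q\subseteq\RR^n$ to $H$, let $\EE g$ be
its mean value over $Q$, and let $\sd(g)=(\EE\|g-\EE g\|^2)^{1/2}$. Then $\sd$ is a
seminorm, and $\sd(g)\le\sup_Q\|g-c\|$ for every $c\in H$. The next inequality is
due to Zarantonello \cite{Zar}.

\begin{lemma}[Zarantonello]\label{l:zar}
Let $D$ be closed and convex, let $T\colon D\to H$ be nonexpansive, and let
$g\colon Q\to D$ be continuous. Then
\[
\|T(\EE g)-\EE(Tg)\|^2\le\sd(g)^2-\sd(Tg)^2 .
\]
In particular, $\sd(Tg)\le\sd(g)$.
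\end{lemma}

\begin{proof}
$\|T(\EE g)-\EE(Tg)\|^2+\sd(Tg)^2=\EE\|T(\EE g)-Tg\|^2\le\EE\|\EE g-g\|^2$.
\end{proof}

Given semigroups $S_1,\dots,S_n$ on $D$, we write
\[
F(s)=S_1(s_1)\cdots S_n(s_n)\quad(s\in\RR^n_+),\qquad F_t=F(t\one)\quad(t\ge0).
\]

\begin{lemma}\label{l:F}
Let $S_1,\dots,S_n$ almost commute, and let $M\subseteq D$ be bounded. There is
$K>0$ such that
\begin{equation}\label{e:F}
\|F(\sigma)F(s)x-F(\sigma+s)x\|\le Kh^{1+\eps}
\qquad(x\in M,\ \sigma,s\in[0,h]^n,\ h\le1).
\end{equation}
\end{lemma}

\begin{proof}
One passes from $F(\sigma)F(s)$ to $F(\sigma+s)$ by at most $n^2$ interchanges of
adjacent factors. Each interchange takes place at a point obtained from $x$ by
applying at most $2n$ maps $S_i(t)$ with $t\le1$, and all such points lie in one
bounded set. The factors applied afterwards are nonexpansive. Now use \eqref{e:ac}.
\end{proof}

\section{Main Result}\label{s:main}

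The heart of the paper is the following proposition. By Lemma~\ref{l:zar}, a
nonexpansive map nearly commutes with an average if it nearly preserves the
variance. The variance of a small piece of orbit essentially decreases as the
piece moves forward, so there are positions at which it hardly changes. We
average at such a position, halve the time scale, and repeat.

\begin{proposition}\label{p:smooth}
Let $S_1,\dots,S_n$ be almost commuting semigroups on $D$, let $x_0\in D$, and let
$\eta\in\left]0,1\right]$. There is $\bar x\in D$ such that
$\|\bar x-x_0\|\le\eta$ and
\[
\sup_{t>0}\frac{\|S_i(t)\bar x-\bar x\|}{t}<\infty\qquad(i=1,\dots,n).
\]
If $L_0>0$ and $\|S_1(t)x_0-x_0\|\le L_0t$ for all $t$, then $\bar x$ can be chosen
so that also $\|S_1(t)\bar x-\bar x\|\le(L_0+\eta)t$ for all $t$.
\end{proposition}

\begin{proof}
If no $L_0$ is given, let $L_0=1$. Set $\Lambda=L_0+1$, $\gamma=\eps/4$ and
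$M=\menge{x\in D}{\|x-x_0\|\le1}$, and take $K$ from Lemma~\ref{l:F}. For numbers
$c_1,\dots,c_n\in\left]0,1\right]$, to be chosen later, set
\[
T_i(t)=S_i(c_it),\qquad G(s)=T_1(s_1)\cdots T_n(s_n),\qquad
\rho(x,h)=\max_i\max_{0\le\tau\le h}\|T_i(\tau)x-x\| .
\]
Then \eqref{e:F} holds for $G$ with the same $K$.

\smallskip
\emph{Claim.} There are $h_*\in\left]0,1\right]$ and $\kappa>0$, depending only on
$n,\eps,K,\Lambda$, with the following property. If $x\in M$, $0<h\le h_*$,
$L\le\Lambda$ and $\rho(x,h)\le Lh$, then some $x'\in D$ satisfies
\begin{equation}\label{e:claim}
\|x'-x\|\le\kappa h^{\gamma/2}\quad\text{and}\quad
\rho(x',h/2)\le(L+\kappa h^{\gamma/2})\,h/2 .
\end{equation}

Choose $h_*$ with $3h_*^{1-\gamma}\le1$. Set
\[
N=\lceil h^{-\gamma}\rceil,\qquad r=(N+1)h,\qquad \delta=9Kh^{1+2\gamma},\qquad
R=n\Lambda h+\delta,\qquad y(s)=G(s)x .
\]
Then $r\le3h^{1-\gamma}\le1$. Since $(1-\gamma)(1+\eps)\ge1+2\gamma$, we have
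$Kr^{1+\eps}\le\delta$, and so
\begin{equation}\label{e:E1}
\|G(\sigma)y(s)-y(\sigma+s)\|\le\delta\qquad(\sigma,s\in[0,r]^n).
\end{equation}
Let $Q=[0,h]^n$. For $s\in[0,r]^n$ and $\sigma\in Q$, comparison of $y(s+\sigma)$
with $G(s)y(\sigma)$ gives $\|y(s+\sigma)-y(s)\|\le\|y(\sigma)-x\|+\delta$. Moreover,
$\|y(\sigma)-x\|\le\sum_i\|T_i(\sigma_i)x-x\|$. Therefore
\begin{equation}\label{e:E2}
\|y(s+\sigma)-y(s)\|\le R\quad\text{and}\quad\|y(s+he_i)-y(s)\|\le Lh+\delta .
\end{equation}

Define $g_m\colon Q\to D$ by $g_m(s)=y(mh\one+s)$ for $m=0,\dots,N$. By
\eqref{e:E2}, $\sd(g_m)\le R$. The $N$ differences $\sd(g_m)^2-\sd(g_{m+1})^2$ add up
to at most $R^2$, so we can fix $m\le N-1$ with
\begin{equation}\label{e:pigeon}
\sd(g_m)^2-\sd(g_{m+1})^2\le R^2/N .
\end{equation}
Set $p=mh\one$ and $x'=\EE g_m\in D$. For $s\in[0,Nh]^n$ we have
$\|y(s)-x\|\le nNLh$. Hence
\begin{equation}\label{e:move}
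\|x'-x\|\le2n\Lambda h^{1-\gamma}.
\end{equation}

Fix $i$ and $\tau\in[0,h/2]$, and write $T=T_i(\tau)=G(\tau e_i)$. Two applications
of \eqref{e:E1} give
\[
\|G(h\one-\tau e_i)\,Tg_m(s)-g_{m+1}(s)\|\le2\delta\qquad(s\in Q).
\]
Since $G(h\one-\tau e_i)$ is nonexpansive, Lemma~\ref{l:zar} yields
$\sd(g_{m+1})\le\sd(Tg_m)+2\delta$. Both $\sd(g_{m+1})$ and $\sd(Tg_m)$ are at most $R$, so
$\sd(g_{m+1})^2-\sd(Tg_m)^2\le4\delta R$. By \eqref{e:pigeon} and Lemma~\ref{l:zar},
\begin{equation}\label{e:defect}
\|Tx'-\EE(Tg_m)\|^2\le R^2/N+4\delta R .
\end{equation}
By \eqref{e:E1}, the vector $\EE(Tg_m)-x'$ is within $\delta$ of
\[
\frac1{h^n}\int_Q\big(y(p+s+\tau e_i)-y(p+s)\big)\,ds
=\frac1{h^n}\int_{\{s\in Q\,\mid\, s_i\le\tau\}}\big(y(p+s+he_i)-y(p+s)\big)\,ds .
\]
By \eqref{e:E2}, the right side has norm at most $(\tau/h)(Lh+\delta)$. Together with
\eqref{e:defect}, this shows that
\[
\|Tx'-x'\|\le Lh/2+2\delta+R/\sqrt N+2\sqrt{\delta R}.
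\]
Since $R\le(n\Lambda+9K)h$ and $N\ge h^{-\gamma}$, the last three terms are at most
$h^{1+\gamma/2}$ times a constant that depends only on $n$, $K$ and $\Lambda$. In view of
\eqref{e:move} and $1-\gamma\ge\gamma/2$, the Claim is proved.

\smallskip
Now choose $h_0\in\left]0,h_*\right]$ so that the numbers $h_k=2^{-k}h_0$ satisfy
$\kappa\sum_{k\ge0}h_k^{\gamma/2}\le\eta$. This choice does not depend on the $c_i$.
By continuity of the orbits of $x_0$, we can then choose the $c_i$ so that
$\rho(x_0,h_0)\le L_0h_0$. Under the additional hypothesis on $S_1$, we take $c_1=1$.

Induction with the Claim gives points $x_k\in M$ and numbers $L_k\le L_0+\eta$ such that
\[
\rho(x_k,h_k)\le L_kh_k,\qquad L_{k+1}=L_k+\kappa h_k^{\gamma/2},\qquad
\|x_{k+1}-x_k\|\le\kappa h_k^{\gamma/2}.
\]
So $(x_k)$ converges to some $\bar x\in D$ with $\|\bar x-x_0\|\le\eta$. For $t>0$,
\[
\|T_i(t)x_k-x_k\|\le\lceil t/h_k\rceil\,\rho(x_k,h_k)\le(L_0+\eta)(t+h_k).
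\]
In the limit, $\|S_i(c_it)\bar x-\bar x\|\le(L_0+\eta)t$, which proves both assertions.
\end{proof}

Next we construct the product semigroup. Results of this type are known
\cite{KW,CC}, and the merging argument below goes back to Young \cite{Young}. We give
the proof because we need the estimate \eqref{e:U}.

\begin{proposition}\label{p:U}
Let $S_1,\dots,S_n$ be almost commuting semigroups on $D$. There is a semigroup $U$ on
$D$ such that $\|U(t)x-(F_{t/m})^mx\|=O(m^{-\eps})$, uniformly for bounded $x$ and $t$.
For every bounded $M\subseteq D$ there is $K'$ with
\begin{equation}\label{e:U}
\|U(t)x-F_tx\|\le K't^{1+\eps}\qquad(x\in M,\ 0\le t\le1).
\end{equation}
Moreover, $U,S_1,\dots,S_n$ almost commute.
\end{proposition}

\begin{proof}
Proposition~\ref{p:smooth} provides $\bar x\in D$ and $\ell$ with
$\|F_t\bar x-\bar x\|\le\ell t$ for all $t$. A \emph{partition} of $t$ is a sequence
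$\pi=(t_1,\dots,t_m)$ of positive numbers with sum $t$, and we write
$F_\pi=F_{t_1}\cdots F_{t_m}$. Then $\|F_\pi x-\bar x\|\le\|x-\bar x\|+\ell t$. So, as long as
$x$ and $t$ are bounded, all points that occur below lie in a bounded set, and
Lemma~\ref{l:F} applies to them with a single constant $K$.

Suppose that $t\le1$ and $m\ge2$. Some $j$ satisfies $t_j+t_{j+1}\le2t/(m-1)$, and merging
these two entries changes $F_\pi x$ by at most $K(2t/(m-1))^{1+\eps}$. Repeating this, we
obtain
\begin{equation}\label{e:young}
\|F_\pi x-F_tx\|\le K't^{1+\eps},\qquad K'=4K\sum_{k\ge1}k^{-1-\eps}.
\end{equation}
Now let $t$ be arbitrary, let $\max_jt_j\le1$, and let $\pi'$ refine $\pi$. Applying
\eqref{e:young} to one entry of $\pi$ at a time gives
$\|F_{\pi'}x-F_\pi x\|\le K't\max_jt_j^{\eps}$. By passing to common refinements, we see that
$F_\pi x$ has a limit $U(t)x$ as $\max_jt_j\to0$, with the stated rate. Let $U(0)=\Id$.
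Each $U(t)$ is nonexpansive, and concatenation of partitions gives
$U(s+t)=U(s)U(t)$. Inequality \eqref{e:U} follows from \eqref{e:young}, and it implies
that the orbits are continuous.

Finally, by Lemma~\ref{l:F}, both $F_tS_i(s)x$ and $S_i(s)F_tx$ are within
$O(h^{1+\eps})$ of $F(t\one+se_i)x$ when $s,t\le h$. By \eqref{e:U}, we may replace $F_t$ by
$U(t)$ in this statement.
\end{proof}

\begin{theorem}[Main Result]\label{t:main}
Let $A_1,\dots,A_n\colon H\To H$ be maximal monotone. Suppose that
$D=\bigcap_i\overline{\dom A_i}$ is nonempty and invariant under the semigroups
$S_{A_i}$, and that their restrictions to $D$ almost commute. Set
\[
A=A_1+\dots+A_n\quad\text{and}\quad E=\dom A=\textstyle\bigcap_i\dom A_i .
\]
Then the following hold.
\begin{enumerate}
\item $E$ is dense in $D$.
\item $A$ has exactly one maximal monotone extension $C$ with $\dom C\subseteq D$. A pair
$(z,w)\in D\times H$ lies in $\gra C$ if and only if it is monotonically related to $\gra A$.
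\item For every $x\in E$,
\[
C^0x=A_1^0x+\dots+A_n^0x\quad\text{and}\quad Cx=\overline{Ax+N_D(x)} .
\]
\item For every $x\in\dom C$ there are $x_k\in E$ such that $x_k\to x$ and
$\sum_iA_i^0x_k\to C^0x$.
\item $C$ is the variational sum of the $A_i$. That is, for every $f\in H$,
\[
\Big(\Id+\sum_i(A_i)_{\lambda_i}\Big)^{-1}f\to(\Id+C)^{-1}f
\]
in norm as $\lambda\to0$ through vectors in $\RR^n_+$ with at most one zero entry.
\item $S_C(t)x=\lim_{m\to\infty}\big(S_{A_1}(t/m)\cdots S_{A_n}(t/m)\big)^mx$ for $x\in D$ and
$t\ge0$, with error $O(m^{-\eps})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S_i$ be the restriction of $S_{A_i}$ to $D$. Item (i) follows from
Proposition~\ref{p:smooth} and Lemma~\ref{l:vel}. Take $U$ from Proposition~\ref{p:U}, and let
$C$ be the maximal monotone operator with $\overline{\dom C}=D$ and $S_C=U$
(Fact~\ref{f:gen}). Then (vi) holds for this $C$. For $p\in D$ and $t>0$, write
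\[
p^n=p,\qquad p^{i-1}=S_i(t)p^i,\qquad w_i(p,t)=\frac{p^i-p^{i-1}}{t}\qquad(i=n,\dots,1).
\]
Thus $p^0=F_tp$. By \eqref{e:U}, uniformly for bounded $p$,
\begin{equation}\label{e:split}
\frac{p-U(t)p}{t}=\sum_iw_i(p,t)+O(t^\eps).
\end{equation}

\emph{Step 1: $E\subseteq\dom C$, and $C^0x=\sum_iA_i^0x$ for $x\in E$.}
Take $p=x\in E$, and let $P=S_{i+1}(t)\cdots S_n(t)$. Then $p^i=Px\to x$ as $t\downarrow0$. By
Lemma~\ref{l:F}, $\|S_i(t)Px-PS_i(t)x\|=O(t^{1+\eps})$. Since $P$ is nonexpansive,
\[
\|w_i(x,t)\|\le t^{-1}\|x-S_i(t)x\|+O(t^\eps)\le\|A_i^0x\|+O(t^\eps).
\]
By Lemma~\ref{l:vel}, $w_i(x,t)\to A_i^0x$. Hence $(x-U(t)x)/t\to\sum_iA_i^0x$ by
\eqref{e:split}. Lemma~\ref{l:vel} gives $x\in\dom C$, and Fact~\ref{f:gen} identifies the limit
as $C^0x$.

\emph{Step 2: $\gra A\subseteq\gra C$.}
Let $z\in E$, $a_i\in A_iz$ and $a=\sum_ia_i$. Take $p=x\in\dom C$. Apply \eqref{e:int} to
$A_i$ at the point $p^i$, which tends to $x$, and sum over $i$. This gives
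\[
\tfrac12\|F_tx-z\|^2-\tfrac12\|x-z\|^2\le t\scal{a}{z-x}+o(t).
\]
By \eqref{e:U} and Fact~\ref{f:gen}, $F_tx=x-tC^0x+o(t)$. Therefore
$\scal{x-z}{C^0x-a}\ge0$. Since $z\in D$, Fact~\ref{f:basic}(ii) yields $a\in Cz$.

\emph{Step 3: proof of} (iv).
Let $x\in\dom C$. Apply Proposition~\ref{p:smooth} to the family $U,S_1,\dots,S_n$, with $U$ in
the first position, $L_0=\|C^0x\|+1/k$ and $\eta=1/k$. By Lemma~\ref{l:vel}, we obtain
$x_k\in E$ with $x_k\to x$ and $\|C^0x_k\|\le\|C^0x\|+2/k$. By Fact~\ref{f:basic}(i), every weak
cluster point of $(C^0x_k)$ lies in $Cx$, and so it equals $C^0x$. The bound on the norms then gives
$C^0x_k\to C^0x$. Now use Step~1.

\emph{Step 4: proof of} (ii).
Let $(z,w)\in D\times H$ be monotonically related to $\gra A$. By (iv),
$\scal{x-z}{C^0x-w}\ge0$ for all $x\in\dom C$, so $w\in Cz$ by Fact~\ref{f:basic}(ii). The
converse follows from Step~2. Consequently, every monotone extension of $A$ with domain in $D$ is
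contained in $C$.

\emph{Step 5: the second formula in} (iii).
Let $x\in E$. Maximality of $C$ gives $Cx+N_D(x)\subseteq Cx$. Since $Cx$ is closed, Step~2 shows
that it contains $\overline{Ax+N_D(x)}$. Conversely, let $c\in Cx$. By separation, it suffices to prove that
\begin{equation}\label{e:supp}
\scal{c}{v}\le\sup\menge{\scal{w}{v}}{w\in Ax+N_D(x)}\qquad(v\in H).
\end{equation}
The right side is infinite if $v\notin T_D(x)$, so assume that $v\in T_D(x)$. For $R>0$, choose
$p_t\in D$ with $p_t=x+tRv+o(t)$, and set
\[
\omega(R)=\limsup_{t\downarrow0}\frac1t\max_{0\le\tau\le t}\|U(\tau)p_t-p_t\| .
\]

We first show that $\omega(R)/R\to0$ as $R\to\infty$. Let $y\in\dom C$ and $\mu>0$, and set
$d=\|y-x\|$ and $\ell=\max\{\|C^0x\|,\|C^0y\|\}$. For small $t$, the number $\theta=tR\mu$ lies in
$[0,1]$. Let $p'=x+\theta(y-x)$ and $q=U(\tau)p'$, where $\tau\le t$. Then
$\|q-x\|\le\theta d+t\ell$ and $\|q-y\|\le(1-\theta)d+t\ell$. Hence
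\[
\|q-p'\|^2=(1-\theta)\|q-x\|^2+\theta\|q-y\|^2-\theta(1-\theta)d^2
\le t^2(4R\mu d\ell+\ell^2).
\]
As $U(\tau)$ is nonexpansive, it follows that
\[
\omega(R)\le2R\|v-\mu(y-x)\|+(4R\mu d\ell+\ell^2)^{1/2}.
\]
The vectors $\mu(y-x)$ are dense in $T_D(x)$, so indeed $\omega(R)/R\to0$.

Fix $R$. Since $x\in E$, all the points $(p_t)^i$ are within $O(t)$ of $x$. Thus the vectors
$w_i(p_t,t)$ are bounded. By Lemma~\ref{l:vel} and \eqref{e:split}, there is a sequence
$t\downarrow0$ along which $(p_t-U(t)p_t)/t$ converges weakly to some $w\in Ax$. Apply
\eqref{e:vel} to $C$, with $p=p_t$ and $(z,a)=(x,c)$:
\[
\Big\langle\frac{p_t-U(t)p_t}{t},\,p_t-x\Big\rangle
\ge\scal{c}{p_t-x}-\|c\|\max_{0\le\tau\le t}\|U(\tau)p_t-p_t\| .
\]
Dividing by $tR$ and passing to the limit, we get
$\scal{w}{v}\ge\scal{c}{v}-\|c\|\,\omega(R)/R$. Letting $R\to\infty$ proves \eqref{e:supp}.

\emph{Step 6: proof of} (v).
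By Fact~\ref{f:basic}(iii), the point $x_\lambda=(\Id+\sum_i(A_i)_{\lambda_i})^{-1}f$ is well
defined, and there are $b_i\in A_i(x_\lambda-\lambda_ib_i)$ with $x_\lambda+\sum_ib_i=f$. Let
$z\in E$, $a_i\in A_iz$ and $a=\sum_ia_i$. Monotonicity gives
$\scal{b_i-a_i}{x_\lambda-z}\ge\lambda_i\scal{b_i-a_i}{b_i}$. Summing over $i$, we find that
\begin{equation}\label{e:yos}
\scal{f-a-x_\lambda}{x_\lambda-z}\ge\tfrac12\sum_i\lambda_i\big(\|b_i\|^2-\|a_i\|^2\big).
\end{equation}
As $E\neq\varnothing$, this shows that $x_\lambda$ and $\lambda_i\|b_i\|^2$ remain bounded as
$\lambda\to0$. In particular, $\lambda_ib_i\to0$.

Consider a sequence $\lambda\to0$ along which $x_\lambda$ converges weakly, say to $x$. Each
$\overline{\dom A_i}$ is weakly closed, so $x\in D$. The left side of \eqref{e:yos} equals
$\scal{f-x-a}{x-z}-\|x_\lambda-x\|^2+o(1)$. Hence
\begin{equation}\label{e:yos2}
\limsup\|x_\lambda-x\|^2\le\scal{f-x-a}{x-z}\qquad\big((z,a)\in\gra A\big).
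\end{equation}
By (ii), $f-x\in Cx$, that is, $x=(\Id+C)^{-1}f$. Finally, insert in \eqref{e:yos2} the pairs
$(x_k,\sum_iA_i^0x_k)$ from (iv). The right side tends to $0$, so the convergence is in norm.
\end{proof}

The first consequence extends K\=omura's theorem to several parameters.

\begin{corollary}\label{c:komura}
Let $D\subseteq H$ be nonempty, closed and convex. Let $(\Phi(s))_{s\in\RR^n_+}$ be nonexpansive
maps $D\to D$ with $\Phi(0)=\Id$, $\Phi(s+\sigma)=\Phi(s)\Phi(\sigma)$ and continuous orbits. For
$\xi\in\RR^n_+$, let $B^\xi$ be the maximal monotone operator that generates
$t\mapsto\Phi(t\xi)$. Then:
\begin{enumerate}
\item the set $E$ of all $x$ for which $s\mapsto\Phi(s)x$ is Lipschitz is dense in $D$;
\item $(B^\xi)^0x=\sum_i\xi_i(B^{e_i})^0x$ for all $x\in E$;
\item $B^{\xi+\zeta}$ is the variational sum of $B^\xi$ and $B^\zeta$.
\end{enumerate}
\end{corollary}

\begin{proof}
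By commutativity, Fact~\ref{f:gen} and Lemma~\ref{l:vel}, $E=\bigcap_i\dom B^{e_i}$. Apply
Theorem~\ref{t:main} to $(B^{e_i})_i$ for (i), to $(B^{\xi_ie_i})_i$ for (ii), and to
$(B^\xi,B^\zeta)$ for (iii). In each case the products in Theorem~\ref{t:main}(vi) do not depend on
$m$, which identifies $C$.
\end{proof}

\begin{corollary}\label{c:closure}
In the setting of Theorem~\ref{t:main}, the closure of $\gra A$ is maximal monotone in each of the
following cases:
\begin{enumerate}
\item $C$ is at most single-valued;
\item $\dom C=E$, and $\overline{\dom A_i}=D$ for some $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $\overline{\gra A}=\gra C$ by Theorem~\ref{t:main}(iv). In case (ii), we have
$A_ix+N_D(x)=A_ix$, so the same equality follows from Theorem~\ref{t:main}(iii).
\end{proof}

\begin{corollary}\label{c:linear}
Let $A_1,\dots,A_n$ be densely defined maximal monotone linear operators whose semigroups almost
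commute. Then the closure of $A_1+\dots+A_n$ is maximal monotone.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}(vi), $S_C$ is a linear contraction semigroup on $H$, so $C$ is at most
single-valued. Apply Corollary~\ref{c:closure}.
\end{proof}

For commuting semigroups, Corollary~\ref{c:linear} is the Hilbert space case of Trotter's theorem
\cite{Trotter}. Here is a nonlinear pair that satisfies \eqref{e:ac} but in general does not commute.

\begin{example}
Let $B$ be maximal monotone on a separable Hilbert space $H_0$, with $0\in B0$. Let
$H=L^2(\RR;H_0)$, and let $g\in H$ satisfy $\|g(\cdot-s)-g\|\le Ks^\eps$ for $s\ge0$. Define
$A_1u=u'$ on $H^1(\RR;H_0)$ and
\[
A_2u=\menge{b\in H}{b(\tau)+g(\tau)\in Bu(\tau)\text{ a.e.}}.
\]
Then $S_{A_1}(s)$ is translation by $s$, and it preserves $D=\overline{\dom A_2}$. Conjugation by
$S_{A_1}(s)$ changes $A_2$ by a constant vector of norm at most $Ks^\eps$, and so it changes
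$S_{A_2}(t)$ by at most $Kts^\eps$. Thus Theorem~\ref{t:main} applies, whatever $\dom B$ may be.
\end{example}

\section{Two Counterexamples}\label{s:counter}

The exponent in \eqref{e:ac} cannot be lowered to $1$, even for gradient flows of quadratic
functions.

\begin{example}\label{ex:sharp}
On $H=\ell^2$, let $A_1x=(2^kx_k)_k$ with its natural domain. Let $d=(2^{-k}k^{-1/2})_k$ and
$A_2x=A_1(x-d)$. Both domains are dense. They are disjoint, because $d\notin\dom A_1$. For every $x$,
\[
S_{A_2}(t)S_{A_1}(s)x-S_{A_1}(s)S_{A_2}(t)x=(\Id-e^{-sA_1})(\Id-e^{-tA_1})d .
\]
For $s,t\le h$, the squared norm of this vector is at most
\[
h^2\sum_k\frac1k\min\{2^kh,(2^kh)^{-1}\}^2=o(h^2).
\]
So the commutator is $o(h)$ uniformly on $H$, and yet $\dom(A_1+A_2)=\varnothing$.
\end{example}

We now show that Corollary~\ref{c:linear} fails for nonlinear operators. For $k\ge1$, set
\[
n_k=\lceil\sqrt k\,\rceil,\qquad a_k=\sqrt{n_k/k},\qquad\beta_k=\sqrt{n_k}/k,\qquad R_k=4^{k^2}.
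\]
Then $a_k\le1$, $\beta_k\le1$, and
\begin{equation}\label{e:par}
\sum_k\Big(\beta_k^2+\frac{\beta_k}{n_k}\Big)<\infty,\qquad
\sum_{m>k}\frac{n_m}{R_m}\le\frac{4^{-k}}{R_k}.
\end{equation}
(The second inequality follows from $n_{k+r}\le k+r\le4^{kr}$ for $r\ge1$.) Let $Z$ be the space of
square-summable complex arrays $z=(z_{kl})$, where $k\ge1$ and $1\le l\le n_k$, with the real inner
product $\Re\sum z_{kl}\overline{w_{kl}}$. We call $k$ the \emph{level} of the entry $z_{kl}$. With
$\nu_{kl}=(\cos(\pi l/n_k),\sin(\pi l/n_k))\in\RR^2$, define a group of isometries and a subspace by
\[
(W(s)z)_{kl}=e^{\ii R_k\nu_{kl}\cdot s}z_{kl}\quad(s\in\RR^2),\qquad
Z_1=\Big\{z\in Z\ \Big|\ \sum_{k,l}R_k^2|z_{kl}|^2<\infty\Big\}.
\]
Thus $Z_1$ is the common domain of the generators of $t\mapsto W(te_1)$ and $t\mapsto W(te_2)$.

\begin{proposition}\label{p:psi}
There are a continuous convex function $\psi\colon Z\to\RR$ and $\kappa>0$ such that, for all
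$w\in Z$ and $s\in\RR^2$,
\[
|\psi(W(s)w)-\psi(w)|\le\kappa|s|\quad\text{and}\quad\partial\psi(w)\cap Z_1=\varnothing .
\]
\end{proposition}

The function $\psi$ will be a maximum over choices of one direction at each level. The chosen
direction is forced to be almost perpendicular to the gradient accumulated at the earlier levels.
Then only $\sum\beta_k^2<\infty$ is needed to keep this gradient bounded, as in Nash's corrugations
\cite{Nash}.

\begin{proof}
Let $\Theta$ be the set of pairs $(u,j)$, where $u=(u_{kl})$ is a complex array with $|u_{kl}|\le1$
and $j=(j_k)$ satisfies $j_k\in\{1,\dots,n_k\}$. It is compact and metrizable in the product topology.
Set $G_0=0$ and
\begin{gather*}
z(u)=\Big(\frac{a_ku_{kl}}{R_k}\Big)_{k,l}\in Z,\qquad
G_k=\sum_{m\le k}\beta_m\Im(u_{mj_m})\,\nu_{mj_m}\in\RR^2,\\
P(u,j)=\sum_k\frac1{R_k}\Big(\beta_k\sum_l|u_{kl}|-2\beta_k\Re u_{kj_k}
+n_k|G_{k-1}\cdot\nu_{kj_k}|\Big).
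\end{gather*}
The series converge uniformly, so $z(\cdot)$ and $P$ are continuous on $\Theta$. Hence
\[
\psi(w)=\max_{(u,j)\in\Theta}\big(\scal{z(u)}{w}-P(u,j)\big)
\]
is convex and Lipschitz. The following consequence of \eqref{e:par} will be used three times.
\begin{quote}
$(*)$ If a change of $(u,j)$ at level $k$ alone moves $G_k$ by $\Delta$, then the terms of $P$ with
index greater than $k$ change in total by at most $4^{-k}|\Delta|/R_k$.
\end{quote}

\emph{Step 1: there is $\Gamma$ such that $|G_k|\le\Gamma$ for every $k$ and every maximizer
$(u,j)$, whatever $w$ is.}
The directions $\nu_{kl}$ are equally spaced modulo $\pi$, so some $l$ satisfies
$n_k|G_{k-1}\cdot\nu_{kl}|\le2|G_{k-1}|$. Replacing $j_k$ by $l$ does not change $z(u)$, and hence it
cannot decrease $P$. By $(*)$ with $|\Delta|\le2$,
\[
n_k|G_{k-1}\cdot\nu_{kj_k}|\le2|G_{k-1}|+5 .
\]
Expanding $|G_k|^2$ and using $2|G_{k-1}|\le1+|G_{k-1}|^2$, we obtain
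\[
1+|G_k|^2\le\big(1+|G_{k-1}|^2\big)\big(1+12\beta_k/n_k+\beta_k^2\big).
\]
By \eqref{e:par}, the product of the last factors over all $k$ is finite.

\emph{Step 2: the estimate along orbits.}
Suppose that $w$ vanishes at all levels above $m$, and let $(u,j)$ be a maximizer for $w$. Let $u^s$
be obtained from $u$ by multiplying $u_{kl}$ by $e^{\ii R_k\nu_{kl}\cdot s}$ for $k\le m$. Then
$\scal{z(u^s)}{W(s)w}=\scal{z(u)}{w}$.

Consider the three kinds of terms in $P$ when $u$ is replaced by $u^s$. The first kind does not
change. The second kind changes in total by $2G_m\cdot s$, up to an error of at most
$|s|^2\sum_{k\le m}R_k$. By $(*)$, applied level by level with $|\Delta|\le R_k|s|$, the third kind
changes by at most $\sum_k4^{-k}|s|\le|s|$. So, with $\kappa=2\Gamma+1$,
\[
\psi(W(s)w)\ge\psi(w)-\kappa|s|-|s|^2\sum_{k\le m}R_k .
\]
This holds at every point of the orbit of $w$. Splitting $s$ into $N$ equal steps and letting
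$N\to\infty$ removes the last term. Replacing $(w,s)$ by $(W(s)w,-s)$ gives the opposite inequality.
Such $w$ are dense, so the estimate holds on $Z$.

\emph{Step 3: the subgradients.}
Let $w\in Z$ and $z\in\partial\psi(w)$. Call a level $k$ \emph{good} if $|w_{kl}|\le1/(4\sqrt k)$ for
all $l$. The sum of $1/k$ over the other levels is at most $16\|w\|^2$. Hence
\begin{equation}\label{e:good}
\sum_{k\text{ good}}\frac1k=\infty .
\end{equation}

Let $k$ be good, so that $a_k|w_{kl}|\le\beta_k/4$ for all $l$, and let $(u,j)$ be a maximizer for
$w$. If $l\neq j_k$, then $u_{kl}$ enters the objective only through
$R_k^{-1}\big(a_k\Re(u_{kl}\overline{w_{kl}})-\beta_k|u_{kl}|\big)$, so $u_{kl}=0$. Apart from its
effect on the later levels, the entry $\zeta=u_{kj_k}$ contributes $R_k^{-1}f(\zeta)$, where
\[
f(\zeta)=a_k\Re(\zeta\,\overline{w_{kj_k}})-\beta_k|\zeta|+2\beta_k\Re\zeta .
\]
We have $f(\zeta)\le2\beta_k\Re\zeta$ and $f(1)\ge3\beta_k/4$. Comparison of $\zeta$ with $1$, using
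$(*)$ with $|\Delta|\le\beta_k$, gives $f(\zeta)\ge f(1)-\beta_k/4$. Thus $\Re\zeta\ge1/4$. Let
$v\in Z$ have entries $1$ at level $k$ and $0$ elsewhere. We have shown that
\begin{equation}\label{e:lower}
\scal{z(u)}{v}\ge\frac{a_k}{4R_k}\quad\text{for every maximizer $(u,j)$ for $w$.}
\end{equation}

For $t>0$, let $(u^t,j^t)$ be a maximizer for $w-tv$. Then
\[
-t\scal{z}{v}\le\psi(w-tv)-\psi(w)\le-t\scal{z(u^t)}{v}.
\]
Every cluster point of $(u^t,j^t)$ as $t\downarrow0$ is a maximizer for $w$. So \eqref{e:lower} gives
$\scal{z}{v}\ge a_k/(4R_k)$. By the Cauchy--Schwarz inequality,
\[
\sum_lR_k^2|z_{kl}|^2\ge\frac{a_k^2}{16n_k}=\frac1{16k}
\]
for every good $k$. By \eqref{e:good}, $z\notin Z_1$.
\end{proof}

\begin{theorem}\label{t:closure}
There are maximal monotone operators $A_1,A_2$ on a separable Hilbert space such that
$\overline{\dom A_1}=\overline{\dom A_2}=D$, the semigroups $S_{A_1}$ and $S_{A_2}$ commute, and the
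closure of $\gra(A_1+A_2)$ is not maximal monotone. Moreover, $A_1+A_2$ has a maximal monotone
extension whose domain is not contained in $D$.
\end{theorem}

\begin{proof}
Take $\psi$ and $\kappa$ from Proposition~\ref{p:psi}, and let $\varphi=\psi^*$ be the Fenchel
conjugate. Then $\varphi$ is proper, lower semicontinuous, convex and bounded below by $-\psi(0)$.
Moreover, $\varphi(W(s)z)\le\varphi(z)+\kappa|s|$. Since $\partial\varphi=(\partial\psi)^{-1}$, we have
\begin{equation}\label{e:nosub}
\partial\varphi(z)=\varnothing\qquad(z\in Z_1).
\end{equation}
Let $H=Z\times\RR$, and let $D$ be the epigraph of $\varphi$. The formulas
\[
S_p(t)(z,r)=\big(W(te_p)z,\ r+\kappa t\big)\qquad(p=1,2)
\]
define two commuting semigroups on $D$. Let $A_1$ and $A_2$ be their generators
(Fact~\ref{f:gen}).

Let $L_p$ be the skew-adjoint operator with $W(te_p)=e^{-tL_p}$. By Fact~\ref{f:gen} and
Lemma~\ref{l:vel},
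\[
\dom A_p=D\cap(\dom L_p\times\RR)\quad\text{and}\quad A_p^0(z,r)=(L_pz,-\kappa).
\]
If $a\in A_px$ and $y\in\dom A_p$, then skew-adjointness gives
\[
\scal{a-A_p^0x}{x-y}=\scal{a-A_p^0y}{x-y}\ge0 .
\]
Since $\dom A_p$ is dense in $D$, it follows that $A_px\subseteq A_p^0x+N_D(x)$.

Now let $x=(z,r)\in\dom A_1\cap\dom A_2$, so that $z\in Z_1$. Every $(w,-\alpha)\in N_D(x)$ has
$\alpha\ge0$. If $\alpha>0$, then $r=\varphi(z)$ and $w/\alpha\in\partial\varphi(z)$, which contradicts
\eqref{e:nosub}. So $\alpha=0$. Therefore the closure $\mathcal G$ of $\gra(A_1+A_2)$ is contained in
$D\times(Z\times\{-2\kappa\})$. It follows that
\[
\menge{(x+(0,\tau),\,a)}{(x,a)\in\mathcal G,\ \tau\in\RR}
\]
is a monotone set containing $\mathcal G$. Its domain is not contained in $D$, because
$\mathcal G\neq\varnothing$ by Theorem~\ref{t:main}(i) and $\varphi$ is bounded below. Hence
$\mathcal G$ is not maximal monotone, and any maximal monotone extension of the displayed set proves
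the last assertion.
\end{proof}

\begin{remark}
By Theorem~\ref{t:closure}, the condition $\dom C\subseteq D$ cannot be omitted from
Theorem~\ref{t:main}(ii), and Theorem~\ref{t:main}(iv) does not extend from $C^0$ to the whole graph of
$C$. Example~\ref{ex:sharp} shows that \eqref{e:ac} is optimal among powers of $h$, but we have not
determined the exact admissible modulus. We also do not know whether the closure of the sum must be
maximal monotone when $D=H$.
\end{remark}

\end{document}
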